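\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Existence of graded indecomposables for a matrix problem of arbitrary representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Multiplicative bases were constructed in [1] for representation-finite algebras and in [2] for finitely spaced modules over an aggregate. Such a basis grades the problem by a group or, equivalently [3], provides it with a Galois covering. For a representation-finite algebra and a torsion-free group, all indecomposables come from the covering [4]. In infinite type this fails already for the Kronecker quiver. We prove that, for a wide class of groups, the covering still determines the dimensions of all indecomposables. Nothing is assumed about the representation type. The field $k$ is arbitrary unless stated otherwise.

A group $G$ is {\it locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\mathbb Z$. Such a group is torsion-free. Free groups, torsion-free nilpotent groups and torsion-free one-relator groups are locally indicable (see [5]).

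An {\it aggregate} ${\cal A}$ is an additive $k$-category with finite-dimensional morphism spaces and split idempotents. Its {\it spectroid} is the full subcategory on representatives of the indecomposable objects. A {\it $G$-grading} of ${\cal A}$ consists of decompositions ${\cal A}(a,b)=\bigoplus_g{\cal A}(a,b)_g$, for $a,b$ in the spectroid, such that ${\cal A}(b,c)_g{\cal A}(a,b)_h\subset{\cal A}(a,c)_{gh}$. We consider three kinds of {\it representations}, all finite-dimensional.

a. {\it Spaces on a module.} Let $M:{\cal A}\to{\rm mod}\,k$ be a module, with decompositions $M(a)=\bigoplus_gM(a)_g$ such that ${\cal A}(a,b)_gM(a)_h\subset M(b)_{gh}$. A space on $M$ is a linear map $V\to M(X)$, where $V$ is a vector space and $X\in{\cal A}$. Its {\it dimension} consists of $\dim V$ and the isoclass of $X$.

b. {\it Modules over an algebra.} Let $\Lambda=kQ/I$, where $Q$ is a finite quiver whose arrows have degrees in $G$, and $I$ is a homogeneous admissible ideal. The dimension of a $\Lambda$-module is its dimension vector.

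c. {\it Bounded complexes over ${\cal A}$.} The dimension of a complex is the sequence of the isoclasses of its terms.

After bases and decompositions into indecomposables have been chosen, a representation is given by a matrix $(x_{ij})$. Its entries are elements of the spaces $M(a)$, linear combinations of arrows, or morphisms of the spectroid, respectively (see Section 2). The representation is {\it graded} if, for a suitable choice, there are $g_i\in G$ such that each $x_{ij}$ is homogeneous of degree $g_ig_j^{-1}$. These are the representations that come from the covering.

\medskip
{\bf Theorem 1.} {\it Let $G$ be locally indicable. In each of the cases a--c, for every indecomposable representation there is an indecomposable graded representation of the same dimension. It is obtained from the given one by finitely many changes of bases and deletions of homogeneous components of entries.}
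\medskip

The theorem is false for some torsion-free groups (Section 3). A grading by $\mathbb Z^r$ is an action of a torus, and in this form the result extends to solvable groups.

\medskip
{\bf Theorem 2.} {\it Let $k$ be algebraically closed, and let a connected solvable linear algebraic group $B$ act rationally by automorphisms on a finite-dimensional algebra $\Lambda$. For every indecomposable $\Lambda$-module there is an indecomposable module with the same dimension vector whose isoclass is fixed by $B$.}
\medskip

The closest earlier result is that of Franzen and Weist [6]. They expressed the value at $1$ of the Kac polynomial of a quiver through its universal covering, by localization on quiver varieties. With Kac's theorem, this gives the first assertion of Theorem 1 for quivers without relations over an algebraically closed field. The modules that do not come from a covering were studied in [7], and the lifting of $\tau$-rigid modules in [8].

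Our proof is elementary. Passing repeatedly to abelian coverings is an idea taken from [6] and from the tower method of [5]. The modification in Section 1 is modelled on the changes of lattices used by Langton [9] and Ribet [10].

The results fall short of a classification: they transfer the question to the covering and do not answer it there. In particular, they do not settle Ringel's problem whether each root of a quiver is the dimension of an indecomposable tree module (see [11]).
\bigskip

{\bf 1. Construction of an indecomposable initial part.}

Let $\Gamma$ be a finite-dimensional algebra and $N$ a finite-dimensional $\Gamma$-bimodule on which $k$ acts centrally. For $x\in N$, put
$$
C(x)=\{\gamma\in\Gamma\mid \gamma x=x\gamma\}.
$$
We call $x$ {\it indecomposable over $\Gamma$} if $0$ and $1$ are the only idempotents of $C(x)$. The elements $uxu^{-1}$, where $u$ is a unit of $\Gamma$, are {\it similar} to $x$.

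Suppose that $\Gamma$ and $N$ are $\mathbb Z$-graded and that $1=e_1+\dots+e_n$, where the $e_i$ are orthogonal primitive idempotents of degree $0$. Each $m\in\mathbb Z^n$ defines a new grading, in which the elements of $e_i\Gamma_pe_j$ and $e_iN_pe_j$ have the {\it $m$-degree}
$$
p-m_i+m_j .
$$
A pair $(m,y)$, $y\in N$, is {\it admissible} if $y$ has no component of negative $m$-degree. The component of $m$-degree $0$ is then called the {\it initial part} of $y$ and is denoted by ${\rm in}_m\,y$.

\medskip
{\bf Proposition 1.} {\it Let $x$ be indecomposable over $\Gamma$ and occur in an admissible pair. Then there is an admissible pair $(m,y)$ such that $y$ is similar to $x$ and ${\rm in}_m\,y$ is indecomposable over the subalgebra of elements of $m$-degree $0$.}
\medskip

We need a form of the classical fact that a nonsplit extension has fewer endomorphisms than the split one. No grading is assumed in it.

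\medskip
{\bf Lemma 1.} {\it Let $z\in N$, let $e\in C(z)$ be an idempotent, $f=1-e$, and $w\in eNf$. If $\dim C(z+w)\geq\dim C(z)$, then $w=zv-vz$ for some $v\in e\Gamma f$.}

{\bf Proof.} Assign the weights $-1$, $0$, $1$ to $f\Gamma e$, $e\Gamma e\oplus f\Gamma f$, $e\Gamma f$, and do the same in $N$. This is a grading, in which $z$ has weight $0$ and $w$ has weight $1$. For $r=-1,0,1$, consider the elements of $C(z+w)$ that have no components of weight less than $r$, and let $L_r$ be the space of their components of weight $r$. Then
$$
L_{-1}\oplus L_0\oplus L_1\subset C(z),\qquad \sum_r\dim L_r=\dim C(z+w).
$$
By the hypothesis, the inclusion is an equality. Hence $e\in L_0$, that is, $e+v\in C(z+w)$ for some $v\in e\Gamma f$. The component of weight $1$ of the equation $(e+v)(z+w)=(z+w)(e+v)$ is $w+vz=zv$. This proves Lemma 1.

\medskip
{\bf Proof of Proposition 1.} Among the admissible pairs $(m,y)$ with $y$ similar to $x$, choose one for which
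\begin{equation}\label{min}
\dim C({\rm in}_m\,y)\quad\text{is minimal.}
\end{equation}
Fix $m$ and put $z={\rm in}_m\,y$. In the rest of the proof, degrees and lower indices refer to the $m$-grading.

Assume that $C(z)\cap\Gamma_0$ contains an idempotent $e\neq0,1$. The $e_i$ are primitive in $\Gamma_0$. By the Krull--Schmidt theorem, $e$ is conjugate in $\Gamma_0$ to a sum of some of them. Conjugation by a unit of $\Gamma_0$ preserves admissibility and (\ref{min}), so we may suppose that $e$ is such a sum. Put $f=1-e$.

Consider all $y$ similar to $x$ for which $(m,y)$ is admissible and ${\rm in}_m\,y=z$. For each of them, $eyf+fye\neq0$, since $e\notin C(y)$. Let $p$ be the lowest degree of a nonzero component of $eyf+fye$. Then $p>0$, because $e\in C(z)$. Since $N$ is finite-dimensional, we can choose $y$ so that $p$ is maximal. Put
$$
w=ey_pf,\qquad w'=fy_pe .
$$

Define $m'$ by $m_i'=m_i+p$ if $ee_i=e_i$, and $m'_i=m_i$ otherwise. The passage to $m'$ lowers the degrees in $eNf$ by $p$, raises those in $fNe$ by $p$, and does not change the others. Therefore $(m',y)$ is admissible and
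$$
{\rm in}_{m'}\,y=z+w .
$$
By (\ref{min}) and Lemma 1, $w=zv-vz$ with $v\in e\Gamma f$. Since $z$ has degree $0$ and $w$ has degree $p$, we may replace $v$ by its component of degree $p$. Interchanging $e$ and $f$, we also obtain $w'=zv'-v'z$ with $v'\in f\Gamma_pe$.

The element $v+v'$ has positive degree and is thus nilpotent. So $u=1+v+v'$ is a unit. The elements $uyu^{-1}$ and $y$ coincide in degrees less than $p$, and
$$
(uyu^{-1})_p=y_p+(v+v')z-z(v+v')=y_p-w-w'=ey_pe+fy_pf .
$$
This contradicts the maximality of $p$ and proves Proposition 1.
\bigskip

{\bf 2. Passage to the covering.}

We first write the three problems in one form. In each of them there is a $G$-graded category ${\cal S}$ with local endomorphism algebras and a $G$-graded bimodule ${\cal N}$ over it. The spaces that are not mentioned are zero.

a. The category ${\cal S}$ is the spectroid of ${\cal A}$ with one more object $\omega$. Here ${\cal S}(\omega,\omega)=k$ and ${\cal N}(\omega,a)=M(a)$.

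b. The objects of ${\cal S}$ are the vertices of $Q$. Here ${\cal S}(a,a)=k$, and ${\cal N}(a,b)$ has the arrows $a\to b$ as a basis.

c. The category ${\cal S}$ is a disjoint union of copies of the spectroid, indexed by $r\in\mathbb Z$. Here ${\cal N}((a,r),(b,r+1))={\cal A}(a,b)$.

A dimension is a finite list $s_1,\dots,s_n$ of objects of ${\cal S}$. We fix it and form the algebra and the bimodule of matrices
$$
\Gamma=\big({\cal S}(s_j,s_i)\big)_{i,j},\qquad N=\big({\cal N}(s_j,s_i)\big)_{i,j}.
$$
The diagonal matrix units $e_i$ are primitive. The representations of the given dimension are all $x\in N$ in case a, those annihilated by $I$ in case b, and those with $x^2=0$ in case c. Isomorphism is similarity, and the endomorphism algebra of $x$ is $C(x)$.

A sequence $\sigma=(g_1,\dots,g_n)\in G^n$ will be called a {\it shift}. We give a homogeneous entry of degree $g$ in the position $(i,j)$ the {\it $\sigma$-degree} $g_i^{-1}gg_j$. This defines $G$-gradings of $\Gamma$ and $N$ in which all $e_i$ have degree $1$. For a subgroup $H\subset G$, let $\Gamma^\sigma_H$ and $N^\sigma_H$ be the sums of the components whose $\sigma$-degrees belong to $H$. Thus $x$ is graded if it belongs to $N^\sigma_1$ for some $\sigma$.

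The next lemma is essentially known (see [4], and [12] for $G=\mathbb Z$).

\medskip
{\bf Lemma 2.} {\it Let $G$ be torsion-free. If $x\in N_1^\sigma$ is indecomposable over $\Gamma_1^\sigma$, then it is indecomposable over $\Gamma$.}

{\bf Proof.} The algebra $E=C(x)$ is $G$-graded, and $E_1$ is local. A homogeneous element of degree $g\neq1$ is nilpotent, since $g$ has infinite order. Hence all homogeneous nonunits of $E$ are nilpotent. Their set is closed under multiplication by homogeneous elements on either side. By Levitzki's theorem on semigroups of nilpotent matrices, it spans a nilpotent ideal. The quotient by this ideal is the division algebra $E_1/{\rm rad}\,E_1$, so $E$ is local.

\medskip
A homomorphism $\chi:H\to\mathbb Z$ turns the $H$-gradings of $\Gamma^\sigma_H$ and $N^\sigma_H$ into $\mathbb Z$-gradings. The notions of Section 1 then apply to them.

\medskip
{\bf Lemma 3.} {\it Let $x\in N^\sigma_H$ be a representation.}

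1) {\it Some element similar to $x$ over $\Gamma^\sigma_H$ occurs in an admissible pair.}

2) {\it If $(m,x)$ is admissible, then ${\rm in}_m\,x$ is a representation.}

{\bf Proof.} 1) It suffices to find, after a similarity, integers $\ell_i$ such that $x_{ij}\neq0$ implies $\ell_i>\ell_j$. Then $m_i=-L\ell_i$ gives an admissible pair for large $L$. In case a, take $\ell_i=0$ if $s_i=\omega$, and $\ell_i=1$ otherwise. In case c, take $\ell_i=r$ if $s_i=(a,r)$.

In case b, let $X$ be the module given by $x$. For a vertex $a$ and a coset $c\in G/H$, let $X_{a,c}$ be spanned by the basis vectors with $s_i=a$ and $g_iH=c$. Then $\Gamma_H^\sigma=\prod{\rm End}_k(X_{a,c})$. The condition $x\in N_H^\sigma$ means that each arrow $a\to b$ of degree $g$ maps $X_{a,c}$ into $X_{b,gc}$. Hence each ${\rm rad}^rX$ is the sum of its intersections with the $X_{a,c}$. Choose bases of the $X_{a,c}$ compatible with these intersections, and let $\ell_i$ be the number of the radical layer of the $i$th vector.

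2) In case a there is nothing to prove. In case c, the square of ${\rm in}_m\,x$ is the component of $m$-degree $0$ of $x^2=0$.

In case b, let $\rho\in I$ be a linear combination of parallel paths of the same degree $g$. The $(i,j)$ entry of the operator $\rho(x)$ is a linear combination of products of matrix coefficients of arrows. If one of these products is nonzero, then $g_i^{-1}gg_j\in H$. The $m$-degrees of its factors are nonnegative, and their sum is
$$
q=\chi(g_i^{-1}gg_j)-m_i+m_j .
$$
This number is the same for all the products. If $q=0$, the passage to ${\rm in}_m\,x$ changes none of them. If $q\neq0$, it turns all of them into zero. In both cases the $(i,j)$ entry of $\rho({\rm in}_m\,x)$ is zero. This proves Lemma 3.

\medskip
{\bf Proof of Theorem 1.} Let $x\in N$ be an indecomposable representation. Consider the triples $(\sigma,H,y)$ that satisfy the following conditions:

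(i) $y\in N_H^\sigma$ is a representation, obtained from $x$ by the operations named in the theorem;

(ii) $y$ is indecomposable over $\Gamma^\sigma_H$.

\noindent
Each triple $(\sigma,G,x)$ satisfies them. Choose a triple for which
\begin{equation}\label{size}
\dim\Gamma^\sigma_H+\dim N^\sigma_H\quad\text{is minimal.}
\end{equation}

Define a finite graph with the vertices $1,\dots,n$. It has an edge $j\to i$ with the label $h\in H$ whenever $e_i\Gamma e_j$ or $e_iNe_j$ has a nonzero component of $\sigma$-degree $h$. If we replace each $g_i$ by $g_ih_i$ with $h_i\in H$, then this label becomes $h_i^{-1}hh_j$, while the spaces $\Gamma^\sigma_H$ and $N^\sigma_H$ remain the same. In this way we make all labels on a maximal forest equal to $1$. Then we replace $H$ by the subgroup generated by the labels. This does not change the two spaces either.

Assume that $H\neq1$. Since $H$ is finitely generated, there are a homomorphism $\chi:H\to\mathbb Z$ and an element $t\in H$ with $\chi(t)=1$. By Lemma 3 and Proposition 1, we find an admissible pair $(m,y')$ such that $y'$ is similar to $y$ over $\Gamma_H^\sigma$, and $z={\rm in}_m\,y'$ is a representation that is indecomposable over the subalgebra of $m$-degree $0$. Put
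$$
\tau=(g_1t^{m_1},\dots,g_nt^{m_n}),\qquad H'={\rm Ker}\,\chi .
$$
The components of $m$-degree $0$ of $\Gamma_H^\sigma$ and $N_H^\sigma$ are exactly $\Gamma_{H'}^\tau$ and $N_{H'}^\tau$. Hence $(\tau,H',z)$ satisfies (i) and (ii).

By (\ref{size}), the spaces $\Gamma_H^\sigma$ and $N_H^\sigma$ are concentrated in $m$-degree $0$. In other words, $\chi(h)=m_i-m_j$ for each edge $j\to i$ with the label $h$. The edges of the forest show that $m$ is constant on each connected component of the graph. Therefore $\chi$ vanishes on all labels. This is impossible, since they generate $H$.

Thus $H=1$. The representation $y$ is graded, and it is indecomposable by Lemma 2. Theorem 1 is proved.

\medskip
{\bf Remark.} Let ${\cal A}$ consist of the finitely generated projective right modules over an algebra $\Lambda$ as in case b. Its radical is homogeneous, so our operations preserve complexes whose differentials belong to the radical. Hence the terms of a minimal complex that is indecomposable in $K^b({\rm proj}\,\Lambda)$ are also the terms of a graded minimal complex that is indecomposable there.
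\bigskip

{\bf 3. Scalarly multiplicative bases.}

In this section we apply Theorem 1 to gradings defined by bases, and we show that the hypothesis on $G$ cannot be omitted.

Let $M$ be a faithful module over ${\cal A}$, and suppose that ${\cal A}(a,a)=k1_a\oplus{\rm rad}\,{\cal A}(a,a)$ for each $a$ in the spectroid. Suppose also that we are given bases $m_i^a$ of the spaces $M(a)$ and bases $f_l^{ba}$ of the radical such that each $f_l^{ba}m_i^a$ is a scalar multiple of a basis vector. The scalarly multiplicative bases of [2] have this property. Let $G(M)$ be the group with the generators $[m_i^a]$, $[f_l^{ba}]$ and the relations
\begin{equation}\label{group}
[f_l^{ba}][m_i^a]=[m_p^b]\qquad\text{whenever}\qquad 0\neq f_l^{ba}m_i^a\in km_p^b .
\end{equation}
Assign to each basis element its class in $G(M)$, and to each $1_a$ the degree $1$. This is a grading. Indeed, a product $f'f$ of basis morphisms acts on $M$ with the degree $[f'][f]$. Its components of other degrees act as zero, and so they vanish by faithfulness.

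\medskip
{\bf Corollary 1.} {\it The dimensions of the indecomposable spaces on $M$ are those of the indecomposable $G(M)$-graded spaces in each of the following cases:}

1) {\it each basis morphism is nonzero on only one basis vector;}

2) {\it all $\dim M(a)\leq2$, and each basis morphism $a\to b$ that is nonzero on both $m_1^a$ and $m_2^a$ sends them to multiples of $m_1^b$ and $m_2^b$, respectively.}

{\bf Proof.} One of the relations (\ref{group}) eliminates the generator $[f_l^{ba}]$. In the first case no relations remain. In the second case, replace each generator $[m_2^a]$ by $t_a=[m_1^a]^{-1}[m_2^a]$. The remaining relations have the form $t_a=t_b$. In both cases $G(M)$ is free, and Theorem 1 applies.

\medskip
An algebra with monomial relations is graded by the free group on its arrows. The connected components of the corresponding covering are trees. We obtain the following statement.

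\medskip
{\bf Corollary 2.} {\it The dimension vectors of the indecomposable modules over a monomial algebra are the images of the dimension vectors of the indecomposable modules over the finite subtrees, with the induced relations, of its universal covering.}
\medskip

In finite type, the scalars of a scalarly multiplicative basis can be made equal to $1$ [2]. In infinite type they may be essential parameters of the problem. Those that come from a locally indicable group do not affect the dimensions of the indecomposables. For a normalized $2$-cocycle $c:G\times G\to k^*$, let $\Lambda^c$ be the space $\Lambda$ with the product
$$
\lambda*\mu=c(g,h)\lambda\mu,\qquad \lambda\in\Lambda_g,\quad \mu\in\Lambda_h .
$$

{\bf Corollary 3.} {\it If $G$ is locally indicable and $\Lambda$ is as in case b, then the indecomposable modules over $\Lambda$ and over $\Lambda^c$ have the same dimension vectors.}

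{\bf Proof.} The algebra $\Lambda^c$ is again as in case b, with the same quiver. A graded $\Lambda$-module $X$ becomes a graded $\Lambda^c$-module if we put $\lambda*v=c(g,h)\lambda v$ for $\lambda\in\Lambda_g$ and $v\in X_h$. The degree-preserving endomorphisms are not changed. By Lemma 2, indecomposability is preserved. Theorem 1 now gives one inclusion, and the cocycle $c^{-1}$ gives the other.

\medskip
For example, take the quiver with the vertices $0,\dots,s$ and the arrows $x_1,\dots,x_r$ from each vertex to the next one. Impose the relations $x_ix_j=q_{ij}x_jx_i$ for $i<j$, where $q_{ij}\in k^*$. The dimension vectors of the indecomposables do not depend on the $q_{ij}$. Here $G=\mathbb Z^r$ and $c(u,v)=\prod_{i<j}q_{ij}^{u_iv_j}$.

A group has {\it unique products} if, for any nonempty finite subsets $A$ and $B$, some element can be written in exactly one way as $ba$ with $b\in B$, $a\in A$. There are torsion-free groups without unique products [13].

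\medskip
{\bf Proposition 2.} {\it If the first assertion of Theorem 1 holds in case b for a group $G$, then $G$ has unique products.}

{\bf Proof.} Let $A$ and $B$ violate the definition. Consider the quiver with the arrows $\alpha_a:1\to2$ of degree $a\in A$ and $\beta_b:2\to3$ of degree $b\in B$. Impose the relations $\beta_b\alpha_a=\beta_{b'}\alpha_{a'}$ whenever $ba=b'a'$. The module of dimension $(1,1,1)$ in which all arrows act as $1$ is indecomposable.

In a graded module of this dimension, at most one $\alpha_a$ and at most one $\beta_b$ are nonzero. If the module is indecomposable, then both exist, and $\beta_b\alpha_a\neq0$. But $ba=b'a'$ for some $a'\neq a$, and so $\beta_b\alpha_a=\beta_{b'}\alpha_{a'}=0$. This contradiction proves Proposition 2.

\medskip
The left-orderable groups lie between the locally indicable groups and the groups with unique products. We do not know whether Theorem 1 holds for them.
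\bigskip

{\bf 4. Construction of an indecomposable fixed by a solvable group.}

In this section we prove Theorem 2. Let $R$ be a complete discrete valuation ring with a prime element $\pi$ and the field of fractions $K$. A bar denotes reduction modulo $\pi$. The following analogue of Proposition 1 is classical for simple modules (Thompson [14]).

\medskip
{\bf Proposition 3.} {\it Let $\Delta$ be an $R$-algebra that is free of finite rank over $R$. Every indecomposable finite-dimensional module over $K\otimes_R\Delta$ contains a full $\Delta$-lattice whose reduction is indecomposable.}

{\bf Proof.} Let $n$ be the dimension of the module and $r$ the rank of $\Delta$. Put $\Gamma=M_n(R)$ and $N=\Gamma^r$. The module contains a full $\Delta$-lattice. Hence the action of a fixed basis of $\Delta$ can be given by an element $y\in N$. Among all such $y$, choose one for which $\dim C(\bar y)$ is minimal, and put $z=\bar y$.

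Assume that $C(z)$ contains a nontrivial idempotent. Lift it to an idempotent $e\in\Gamma$ and put $f=1-e$. Suppose that
\begin{equation}\label{off}
eyf=\pi^pw,\qquad fye=\pi^pw',\qquad w,w'\in N,
\end{equation}
for some $p\geq1$. This holds for $p=1$. Conjugation by $e+\pi^pf$ gives an element of $N$ with the reduction $z+\bar w$. By Lemma 1, $\bar w=z\bar v-\bar vz$ for some $v\in e\Gamma f$. Similarly, $\bar w'=z\bar v'-\bar v'z$ for some $v'\in f\Gamma e$. Conjugation by $1+\pi^p(v+v')$ does not change $z$ and gives (\ref{off}) with $p+1$ in place of $p$.

We repeat this for $p=1,2,\dots$. The product of the conjugating elements converges to a unit of $\Gamma$. So some conjugate of $y$ commutes with $e$, and the module is decomposable. This contradiction proves Proposition 3.

\medskip
{\bf Proof of Theorem 2.} Let $X$ be an indecomposable module of dimension $n$. The connected group $D=B\times{\rm GL}_n$ acts on the variety of $n$-dimensional $\Lambda$-modules. The dimension vector is constant on the connected components of this variety, and hence on the closure of the orbit $DX$. In this closure, choose an indecomposable module $Y$ whose orbit $O=DY$ has the least dimension. Then $\overline O\setminus O$ contains no indecomposable module.

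Let $D_Y$ be the stabilizer of $Y$ and let $S$ be its image in $B$. The subgroup $S$ is closed, and it is the stabilizer of the isoclass of $Y$. Assume that $S\neq B$. A connected solvable group has no proper parabolic subgroups, so the quasi-projective variety $B/S$ is not complete. Put $R=k[[t]]$ and $K=k((t))$. Take a curve in $B$ that maps densely into a closed noncomplete curve of $B/S$. A suitable place of this curve gives a point $b\in B(K)$ whose image in $B/S$ does not extend to an $R$-point.

The module $K\otimes_kY$ is indecomposable, since ${\rm End}\,Y$ is local with the residue field $k$. Its twist by $b$ is indecomposable too. By Proposition 3, there is $u\in{\rm GL}_n(K)$ such that $(b,u)Y$ is an $R$-point of the variety of modules and its reduction is indecomposable. This reduction lies in $\overline O$, and hence in $O$. Thus $(b,u)Y$ is an $R$-point of $O$.

The morphism $D/D_Y\to O$ is a bijective equivariant morphism of homogeneous spaces, so it is finite. Consequently, the image of $(b,u)$ in $D/D_Y$ extends to an $R$-point. The same then holds for the image of $b$ in $B/S$, contrary to the choice of $b$. Hence $S=B$, and Theorem 2 is proved.

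\end{document}
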